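\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sn}{{\mathbb S^n}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The dual Minkowski problem without symmetry]{The dual Minkowski problem without symmetry: a sharp threshold for uniqueness in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dual Minkowski problem in $\mathbb R^{n+1}$ with no symmetry assumption, for large $n$. We show that uniqueness for constant density changes at
$q=n-(8+o(1))\,n\log\log n/(\log n)^2$.
For every positive index below this threshold, however small, there is a smooth non-spherical solution. From the threshold up to $n-1-o(1)$, the dual curvature measure satisfies a stability estimate with a dimension-free constant, and the problem has exactly one solution for every density close to $1$.
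\end{abstract}

\maketitle

\section{Introduction}

The Minkowski problem asks how far a convex body is determined by its surface area measure. In the dual Brunn-Minkowski theory, the corresponding objects are the dual curvature measures of Huang-Lutwak-Yang-Zhang \cite{HLYZ16}. Prescribing the $q$-th of these measures is the \emph{dual Minkowski problem}. For a measure with density $f$, it is the Monge-Amp\`ere equation
\begin{equation}\label{MA}
h\det(\nabla^2h+hI)|Dh|^{q-(n+1)}=f\quad\text{on }\sn .
\end{equation}
Throughout, a \emph{solution} is the support function of a smooth convex body in $\mathbb R^{n+1}$ with positive Gauss curvature and with the origin in its interior.

Solutions are unique for $q<0$ by Zhao \cite{Z17}, and unique up to dilation for $q=0$ by Aleksandrov's theorem. For $q>0$, most of what is known about uniqueness concerns origin-symmetric bodies. The basic result is due to Chen-Huang-Zhao; see also Ivaki-Milman \cite{IM23}.

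\begin{theo}\cite{CHZ19}\label{even}
If $0<q\le n+1$ and $f\equiv1$, then $h\equiv1$ is the only even solution of \eqref{MA}.
\end{theo}

Hu \cite{Hu25} proved a stability version of this theorem for $n-3\le q\le n+1$, and deduced uniqueness of even solutions for even $f$ near $1$ and positive $q\in[n-3,n]$. B\"or\"oczky-Chen-Liu-Saroglou \cite{BCLS} obtained this uniqueness for all $0<q<n+1$. For general even data, see Xiong-Yang \cite{XY26} and Hu-Ivaki \cite{HI26}, as well as the recent preprint \cite{OAI} on the logarithmic Brunn-Minkowski inequality.

Much less is known without symmetry. For $q=n+1$, uniqueness for $f\equiv1$ is contained in the theorem of Brendle-Choi-Daskalopoulos \cite{BCD17}. It was extended to $f$ near $1$ in \cite{CFL22,BS24,HI25}, and to $q$ near $n+1$ in \cite{BCLS}. The planar problem with constant density is classified in \cite{LW22}, and non-constant solutions exist for $q>2(n+1)$ \cite{CCL21}. The classification for constant density without symmetry is the question emphasized in \cite{HI24}, and Hu \cite{Hu25} asked for a non-even version of the near-constant result. To our knowledge, for $n\ge2$ and $0<q<n-1$ it was not known whether the unit sphere is the only solution with $f\equiv1$.

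We answer this question in high dimensions. Set
\[
\Lambda_n=\frac{n\log\log n}{(\log n)^2}.
\]
Our first result shows that evenness cannot be dropped from Theorem \ref{even} on almost all of its range. In particular, uniqueness fails for indices arbitrarily close to Aleksandrov's index $q=0$.

\begin{theo}\label{nonu}
For each $\varepsilon\in(0,1)$ there is $n_0$ with the following property. If $n\ge n_0$ and
\[
0<q\le n-(8+\varepsilon)\Lambda_n,
\]
then \eqref{MA} with $f\equiv1$ has a non-constant solution. It is a body of revolution whose radial function increases strictly from one pole to the other.
\end{theo}

These solutions are not produced by bifurcation from the sphere: the linearization $\Delta+q$ is invertible for $0<q<n$. Our second result shows that the constant $8$ is optimal. It is a non-even counterpart of the stability theorem in \cite{Hu25}, with a constant independent of the dimension. The distance $\delta_2$ and the rescaled body $\bar K$ are defined in Section \ref{S2}.

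\begin{theo}\label{stab}
For each $\varepsilon\in(0,1)$ there are $n_0$ and $C$, depending only on $\varepsilon$, with the following property. Let $n\ge n_0$ and
\begin{equation}\label{range}
n-(8-\varepsilon)\Lambda_n\le q\le n-1-\varepsilon .
\end{equation}
If the support function of $K$ is a solution of \eqref{MA}, then
\[
\delta_2(\bar K,B_1)\le C\Big[\log\frac{\max_\sn f}{\min_\sn f}\Big]^{1/2}.
\]
In particular, $h\equiv1$ is the only solution with $f\equiv1$.
\end{theo}

As an application, we obtain existence and uniqueness for near-constant densities that need not be even.

\begin{theo}\label{uniq}
Let $n,q$ be as in Theorem \ref{stab}, and let $\alpha\in(0,1)$. There is $\varepsilon_0=\varepsilon_0(n,q,\alpha)>0$ such that \eqref{MA} has exactly one solution for every smooth $f$ with $\|f-1\|_{C^\alpha}\le\varepsilon_0$.
\end{theo}

Polarity turns \eqref{MA} with $f\equiv1$ into the $L_p$ Aleksandrov problem \cite{HLYZ18} with constant density and $p=-q$. So the same threshold governs that problem.

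We do not compute $n_0$, and we do not treat $q>n-1-\varepsilon$. The value $q=n-1$ is a natural endpoint: at this index, a sphere of radius $2^{1/(n-1)}$ through the origin satisfies \eqref{MA} with $f\equiv1$ away from the origin.

Theorem \ref{nonu} is proved by a shooting argument. Unlike \cite{Hu25,IM23,HI25}, the proof of Theorem \ref{stab} does not use the local Brunn-Minkowski inequality. It combines weighted Minkowski formulas, the affine isoperimetric inequality for the polars of parallel bodies, and concentration of measure. Its last step is a hemispherical variant of Berg's formula for the Christoffel problem \cite{Be69}. The passage from stability to uniqueness follows \cite{HI25,Hu25}.

Section \ref{S2} collects notation and standard inequalities. Theorems \ref{nonu}, \ref{stab} and \ref{uniq} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminaries}\label{S2}

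We refer to Schneider \cite{S14} for convex bodies. Let $\PP$ be the uniform probability measure on $\sn$ and $\E$ the corresponding mean. We write $\E[g;U]=\E[g1_U]$. For a body $K$ with support function $h$, put
\[
\bar K=K/\E h,\qquad \delta_2(K,L)^2=\E(h_K-h_L)^2 .
\]
The unit ball is $B_1$. For a solution $h$ we use the notation
\[
b=\nabla^2h+hI,\qquad w=|\nabla h|,\qquad \rho=|Dh|=\sqrt{h^2+w^2},\qquad H=\max h=\max\rho .
\]
Then $\nabla\rho=b\nabla h/\rho$, and $h$ is $H$-Lipschitz. Moreover $h(x)\ge H\langle x,e\rangle_+$ for some $e\in\sn$, so that
\begin{equation}\label{HM}
H\le C\sqrt n\,\E h .
\end{equation}
The diffeomorphism $x\mapsto Dh/\rho$ of $\sn$ has Jacobian $h\rho^{-n-1}\det b$. Hence \eqref{MA} implies
\begin{equation}\label{mass}
\E[f\rho^{-q}]=1 .
\end{equation}
Integrating the divergence of $A(h)\rho^k\nabla h$, for a smooth function $A$, gives
\begin{equation}\label{id1}
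\E\big[A(h)\rho^k(\tr b-nh)+A'(h)\rho^kw^2+kA(h)\rho^{k-2}b(\nabla h,\nabla h)\big]=0 .
\end{equation}
The cofactor matrix of $b$ is divergence free. Applying it to $\rho^{-k}\nabla h$ and integrating the divergence gives
\begin{equation}\label{id2}
\E\big[\rho^{-k}\det b\,\big(n-h\tr b^{-1}-kw^2/\rho^2\big)\big]=0 .
\end{equation}

We need the isoperimetric inequality for $K$ and the affine isoperimetric inequality for its polar body (see \cite[Section 10.5]{S14} and \cite{Hug96}). In terms of $h$, they read
\begin{gather}
\E\det b\ge(\E[h\det b])^{\frac n{n+1}},\label{iso}\\
\E\big[(\det b)^{\frac1{n+2}}h^{-n}\big]\le(\E h^{-n-1})^{\frac n{n+2}} .\label{aff}
\end{gather}
The second holds for any position of the origin in the interior of $K$.

For a Lipschitz function $g$ with median $g_0$, we have
\begin{equation}\label{poin}
\E(g-\E g)^2\le\frac1n\E|\nabla g|^2,\qquad \E|g-g_0|\le\frac C{\sqrt n}\E|\nabla g| ,
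\end{equation}
with $C$ absolute. The second inequality follows from the spherical isoperimetric inequality and the coarea formula. Apply it to $\langle Y,G\rangle$, where $Y:\sn\to\mathbb R^{n+1}$ is smooth, and average over a standard Gaussian vector $G$. This gives
\begin{equation}\label{vect}
\E|Y-\E Y|\le\frac C{\sqrt n}\E\|dY\|_{HS}.
\end{equation}

\section{Non-uniqueness of solutions with constant density}\label{S3}

In this section $q$ is as in Theorem \ref{nonu}, $n$ is large, and all error terms are uniform in $q$. Put
\[
m=n-1,\qquad \tau=\frac qn,\qquad \sigma=1-\tau\ge(8+\varepsilon)\frac{\log\log n}{(\log n)^2},\qquad V(\theta)=\int_0^\theta\sin^m .
\]

Consider a hypersurface of revolution with radial function $\rho=P(\phi)^{1/q}$, where $\phi$ is the polar angle of the position vector. Let $\theta$ be the polar angle of the outer normal, and let $\beta=\phi-\theta$. Then $\rho'/\rho=\tan\beta$ and $h=\rho\cos\beta$. The principal radii are $\rho/(\theta'\cos\beta)$ and, with multiplicity $m$, $\rho\sin\phi/\sin\theta$. Thus \eqref{MA} with $f\equiv1$ becomes
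\begin{equation}\label{ode}
\theta'=\kappa:=P\Big(\frac{\sin\phi}{\sin\theta}\Big)^m,\qquad (\log P)'=q\tan\beta .
\end{equation}

We prescribe $\theta(0)=0$ and $P(0)=P_0\in(0,1]$. The first equation then reads
\begin{equation}\label{vol}
V(\theta(\phi))=\int_0^\phi P\sin^m .
\end{equation}
The contraction principle, applied to $\log P$ near $\phi=0$, gives a unique solution depending continuously on $P_0$. It satisfies $\kappa(0)=P_0^{1/n}$. For $P_0=1$ it is the sphere. For $P_0<1$ we have $\beta>0$ initially, and we follow the solution as long as $\phi<\pi$ and $0<\beta<\pi/2$. On this interval $P$ and $\theta$ increase.

Set
\[
Q=h^q=P\cos^q\beta,\qquad W=P\sin^n\phi=\kappa\sin\phi\sin^m\theta .
\]
Direct differentiation gives
\begin{gather}
(\log Q)'=\kappa(\log P)',\qquad (\log\kappa)'=q\tan\beta+m\cot\phi-m\kappa\cot\theta,\label{Qk}\\
\frac{dW}{d\theta}=\sin^m\theta\Big[q\frac{\cos\theta}{\cos\beta}+(n-q)\cos\phi\Big].\label{dW}
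\end{gather}

The angle $\beta$ cannot tend to $\pi/2$ at a point $\phi<\pi$. Otherwise $Q\ge P_0$ would force $P\to\infty$, and then $\beta'=1-\kappa\to-\infty$. So either the solution exists on $(0,\pi)$, or $\beta$ returns to $0$ at some $\phi^*<\pi$. Let $\A\subset(0,1)$ be the set of $P_0$ for which $\beta$ returns. At $\phi^*$ we have $\beta'=1-P$. This is nonzero, since otherwise the solution would be the sphere. Hence $\A$ is open.

\begin{lem}\label{mono}
Let $\beta_1=n^{-1/10}$. For $P_0<1$, we have $\kappa<1$ up to and including the first point where $\beta=\beta_1$. Moreover, $\A$ contains no $P_0$ close to $1$.
\end{lem}
\begin{proof}
At a point where $\kappa=1$, \eqref{Qk} gives
\[
\kappa'=\sin\beta\Big(\frac q{\cos\beta}-\frac m{\sin\phi\sin\theta}\Big).
\]
This is negative if $0<\beta\le\beta_1$, because $q<m\cos\beta_1$. Since $\kappa(0)<1$, the first claim follows.

It is also negative if $\theta\ge\pi/2$, because then $\cos\beta\ge\sin\phi\sin\theta$. For $P_0$ close to $1$, continuous dependence gives $\beta<\beta_1$ until $\theta=\pi/2$. Hence $\kappa<1$ throughout, and $\beta$ is increasing.
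\end{proof}

\begin{lem}\label{close}
If $\A\neq\emptyset$, then $P_0=\sup\A$ gives a non-constant solution of \eqref{MA} with $f\equiv1$.
\end{lem}
\begin{proof}
This value is less than $1$ and does not belong to $\A$. So its solution $(\theta,P)$ exists on $(0,\pi)$, with $\beta>0$. Approximate it by solutions $(\theta_j,P_j)$ with initial values in $\A$. Their return points satisfy $\phi_j^*\to\pi$.

Suppose that $\theta<\pi/2$ on $(0,\pi)$. Then $\theta_j=\pi/2$ at a point $\phi=\pi-\chi_j$, with $\chi_j\to0$. On $[\pi/2,\pi-\chi_j]$, \eqref{Qk} gives $\kappa_j'\le(\log Q_j)'$. At the right endpoint we therefore have
\[
\kappa_j\le C+\log P_j=C+\log\kappa_j-m\log\sin\chi_j ,
\]
with $C$ independent of $j$. Thus $\kappa_j=O(\log(1/\chi_j))$ and $W_j=\kappa_j\sin\chi_j\to0$ at that point. On the other hand, integrating \eqref{dW} from there to $\phi_j^*$, and using $W_j(\phi_j^*)>0$, gives
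\[
W_j(\pi-\chi_j)\ge(n-q)\cos\chi_j\,\big(V(\phi_j^*)-V(\pi/2)\big).
\]
The right side does not tend to $0$, a contradiction.

Hence $\theta(\phi_0)>\pi/2$ for some $\phi_0$. Beyond $\phi_0$, the angles $\beta_j$ stay uniformly below $\pi/2$, so the $P_j$ are uniformly bounded. By \eqref{vol} and $\theta_j(\phi_j^*)=\phi_j^*$,
\[
V(\phi_j^*)-V(\theta_j(\phi))\le C\big(V(\pi)-V(\phi)\big)\qquad(\phi<\phi_j^*).
\]
Letting $j\to\infty$ and then $\phi\to\pi$, we see that $\theta(\phi)\to\pi$. Also $P$ has a finite limit $P(\pi)$. Now \eqref{vol} shows that both $(\pi-\theta)/(\pi-\phi)$ and $\kappa$ tend to $P(\pi)^{1/n}$. So the hypersurface is closed and $C^2$, with positive principal radii, including at the poles. It is smooth by elliptic regularity. Since $\beta>0$, its radial function is strictly increasing.
\end{proof}

It remains to find one returning solution. The one below starts as an almost round cap. It then runs along a long and almost straight segment, and turns sharply at the end of that segment.

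\begin{prop}\label{ret}
The set $\A$ is not empty.
\end{prop}
\begin{proof}
Let $L=\frac12\sigma\log n$, and set
\[
x=1\ \text{ if }L\ge16,\qquad x=\sqrt{(2+\varepsilon/8)\log\log n}\ \text{ if }L<16 .
\]
Let $a_1=x/\sqrt n$. We use the variables $a=\pi/2-\theta$ and $\chi=\pi-\phi$. Then $\cos\beta=\sin(\chi-a)$, $\chi>a$, and
\begin{equation}\label{dW2}
\frac{dW}{d\theta}=\cos^ma\Big[q\frac{\sin a}{\sin(\chi-a)}-(n-q)\cos\chi\Big],\qquad
\frac{d\log\sin\chi}{d\theta}=-\frac{\cos\chi\cos^ma}W .
\end{equation}

\emph{Step I: the choice of $P_0$.} Stop the solution when $\beta=\beta_1$ or $\theta=\pi/2$, whichever occurs first. By Lemma \ref{mono}, both angles have positive derivatives until then. So the final value of $\theta$ is continuous in $P_0$. It equals $\pi/2$ for $P_0$ near $1$. It tends to $0$ as $P_0\to0$, by \eqref{vol} and the bound $P\le P_0e^{q\pi}$.

We may therefore choose $P_0$ so that the solution stops at a point $\phi_1$ with $\beta=\beta_1$ and $a=a_1$. Assume that $P_0\notin\A$, so that the solution continues until $\chi\to0$. We shall reach a contradiction.

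Before $\phi_1$ we have $W\le\kappa\le1$. On $[\phi_1-\sigma\beta_1/4,\phi_1]$,
\[
(\log W)'=q\tan\beta+n\cot\phi\le n\big[(1-\sigma)(\beta_1+\beta_1^3)-(\beta_1-a_1-\sigma\beta_1/4)\big]\le-\tfrac12n\sigma\beta_1 .
\]
Thus $W(\phi_1)\le e^{-n\sigma^2\beta_1^2/8}<n^{-3}$. By \eqref{vol} and $W\le1$,
\[
n^{-1}\le V(\pi/2-a_1)/V(\pi)\le P(\phi_1)\le\cos^{-n}\beta_1 .
\]
Hence $|\log Q(\phi_1)|\le n^{4/5}$.

\emph{Step II: the segment.} After $\phi_1$, as long as $W\le n^{-3}$ and $a\ge a_1/2$, we have
\[
\sin\chi\ge\tfrac13n^{-1/2},\qquad \cos^ma\ge(\log n)^{-2},\qquad\text{and so}\qquad \kappa\le n^{-2}.
\]
So $a$ decreases by at most $2n^{-2}$. Since $\chi>a$ and $\chi\to0$, there is a first point $\phi_2>\phi_1$ with $W=n^{-3}$. Denote the values of $a,\chi$ there by $a_2,\chi_2$, and set
\[
x_2=\sqrt n\,a_2=x+O(n^{-3/2}),\qquad t=\sqrt n\,\chi_2>x_2 .
\]
Since $\log P=O(n\log n)$ on $[\phi_1,\phi_2]$, \eqref{Qk} shows that $\log Q$ changes by $o(1)$ there. Therefore
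\begin{equation}\label{chord}
q\log\sin(\chi_2-a_2)-n\log\sin\chi_2=O(n^{4/5}).
\end{equation}

At $\phi_2$ we have $dW/d\theta\ge0$. By \eqref{dW2}, $\sin(\chi_2-a_2)\le a_2/(\sigma\cos\chi_2)$. As $\cos\chi_2\ge\sin(\beta_1-a_1)\ge\beta_1/2$, this gives first $\chi_2=o(1)$, and then $t\le Cx/\sigma\le(\log n)^3$. Now \eqref{chord} yields
\begin{equation}\label{Lp}
L':=\tau\log\frac t{t-x_2}=\sigma\log\frac{\sqrt n}t+O(n^{-1/5})=(1+o(1))L .
\end{equation}

\emph{Step III: an integral inequality.} We claim that
\begin{equation}\label{I}
I:=\tau\int_{-\infty}^{x_2}\frac y{t-y}e^{-y^2/2}dy-\sigma\sqrt{2\pi}\ge c_\varepsilon(\log n)^{-2},\qquad c_\varepsilon>0 .
\end{equation}

Suppose $L\ge16$. Both $y$ and $1/(t-y)$ increase on $[0,x_2]$. By Chebyshev's integral inequality, this interval contributes at least $\frac12x_2e^{-x_2^2/2}L'\ge4$ to $I$. The remaining terms are at least $-\sqrt{2\pi}$. So $I\ge1$.

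Suppose $L<16$. Then $\sigma\le32/\log n$ and $\tau\to1$. By \eqref{Lp}, $1-x_2/t\le e^{-L'}$, so $t\le x_2(1+1/L')$. Hence
\[
\sigma t^2\le(1+o(1))\,x^2\Big(\sqrt\sigma+\frac2{\sqrt\sigma\log n}\Big)^2\le\frac{8+\varepsilon/2}{8+\varepsilon}+o(1).
\]
In particular $t\le\log n$, and so $te^{-x_2^2/2}\to0$. Since $t>x_2\to\infty$, Fatou's lemma gives
\[
t^2\int_{-\infty}^{x_2}\frac y{t-y}e^{-y^2/2}dy=-te^{-x_2^2/2}+\int_{-\infty}^{x_2}\frac{ty^2}{t-y}e^{-y^2/2}dy\ge\sqrt{2\pi}-o(1).
\]
Thus $t^2I\ge\sqrt{2\pi}(1-\sigma t^2)-o(1)$, which proves \eqref{I}.

\emph{Step IV: the turn.} After $\phi_2$ we have $\chi\le\chi_2$. As long as $y=\sqrt n\,a\ge0$, the first equation of \eqref{dW2} therefore gives $W\ge n^{-3}+\sqrt n\,J(y)$, where
\[
J(y)=\int_y^{x_2}e^{-u^2/2}\Big[(1-n^{-1/2})\frac{\tau u}{t-u}-(1+n^{-1/2})\sigma\Big]du .
\]
By \eqref{Lp} and monotonicity of the integrand, $\int_y^{x_2}\frac{\tau\,du}{t-u}\ge\frac{x_2-y}{x_2}L'$. For $0\le x_2-y\le n^{-1/10}$, it follows that
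\[
J(y)\ge e^{-x^2/2}(x_2-y)\big((1-o(1))L-2\sigma\big)\ge n^{-1/10}(x_2-y).
\]
Also $J(0)\ge I-O(n^{-1/4})\ge n^{-1/5}$. The bracket in $J$ is increasing in $u$, so $J$ attains its minimum over any interval at an endpoint. Consequently
\[
W\ge n^{-3}+n^{2/5}\min\{x_2-y,\,n^{-1/10}\}\qquad(0\le y\le x_2).
\]
So the integral of $d\theta/W$ over this range is at most $n^{-1/2}$.

Next, as long as $a\le0$ and $W\ge1$, the integral of $\cos^ma\,d\theta/W$ is at most $Cn^{-1/2}$. Throughout both ranges, the second equation of \eqref{dW2} now gives
\begin{equation}\label{chi}
\chi\ge\chi_3:=(1-Cn^{-1/2})\chi_2 .
\end{equation}
For $a\le0$ we have $\chi_3+|a|\le\pi/2-\beta<\pi/2$. Using $u/\sin u\le1+u^2$ on $(0,\pi/2]$, we obtain
\[
-\frac{dW}{d\theta}\le e^{-ma^2/2}\Big[\frac{q|a|}{\chi_3+|a|}\big(1+(\chi_3+|a|)^2\big)+n-q\Big].
\]
Integrating, and adding the lower bound $\sqrt nJ(0)$ for $W$ at $a=0$, we find
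\[
W\ge\sqrt n\,\big(I-O(n^{-1/4})\big)>2 .
\]
Hence $W$ never falls to $1$ in the range $a\le0$, and \eqref{chi} holds for all $\phi\in(\phi_2,\pi)$. This contradicts $\chi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonu}]
Combine Lemma \ref{close} and Proposition \ref{ret}.
\end{proof}

\section{Stability of the dual curvature measure}\label{S4}

Theorem \ref{stab} will follow from a gradient estimate.

\begin{prop}\label{grad}
There are $n_0$, $\delta_0>0$ and $C_0$, depending only on $\varepsilon$, with the following property. If $n\ge n_0$, \eqref{range} holds, and $\delta:=\max|\log f|\le\delta_0$, then every solution of \eqref{MA} satisfies
\[
\W:=\E|\nabla h|^2\le C_0\,n\,\delta\,(\E h)^2 .
\]
\end{prop}

We argue by contradiction. Until the proposition is proved, we consider a sequence of solutions with
\begin{equation}\label{contra}
n\to\infty,\qquad\delta\to0,\qquad\W>0,\qquad n\delta(\E h)^2=o(\W).
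\end{equation}
All assertions concern sufficiently late terms of this sequence. Constants do not depend on the term.

In this section we put $s=n+1-q$ and $\sigma=s/n$. Thus
\begin{equation}\label{sig}
s\ge2+\varepsilon,\qquad\sigma\le(8-\varepsilon+o(1))\frac{\log\log n}{(\log n)^2}.
\end{equation}
Define
\[
\mu=(\det b)^{1/n}=(f\rho^s/h)^{1/n},\qquad\D=\tr b-n\mu\ge0 .
\]
If $\lambda_i$ are the eigenvalues of $b$, then $\D=\mu\sum_i\varphi(\lambda_i/\mu)$, where $\varphi(u)=u-1-\log u$. Since $|u-1|\le C(\sqrt{\varphi(u)}+\varphi(u))$, we get
\begin{equation}\label{HS}
\|b-\mu I\|_{HS}\le C(\mu+\D),\qquad\|b\|_{op}\le C(\mu+\D).
\end{equation}

We first control the set where $h$ is small.

\begin{lem}\label{tail}
There is $C_1\ge1$ such that $\E h^{-k}\le4C_1^k$ for $0\le k\le n/4$. Moreover, $\PP(h\le\xi)\to0$ for each fixed $\xi<1$.
\end{lem}
\begin{proof}
Let $\vartheta=n/(n+2)$ and $y(t)=(\E(h+t)^{-n-1})^{-1/(n+1)}$. Let $\E_t$ be the mean with respect to the probability measure $\PP_t=y^{n+1}(h+t)^{-n-1}\PP$. Then $y'=y\,\E_t(h+t)^{-1}$, and $y'\ge1$ by H\"older's inequality.

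Apply \eqref{aff} to $K+tB_1$, and use $\det(b+tI)\ge(\mu+t)^n$. This gives $\E_t[(\mu+t)^\vartheta(h+t)]\le y^{1+\vartheta}$. By the Cauchy-Schwarz inequality,
\[
y^\vartheta y'\ge\big(\E_t(\mu+t)^{\vartheta/2}\big)^2 .
\]
Let $r(t)=t^2/(2t+4)^2$. If $y(t)\le t+2$, then \eqref{mass} and $2q\ge n+1$ give
\[
\PP_t(\rho<r)\le(y/t)^{n+1}e^\delta r^q\le e^\delta4^{-q}.
\]
Where $\rho\ge r$, we have $\mu\ge e^{-\delta/n}r^\sigma$, because $h\le\rho$. Hence, whenever $y(t)\le t+2$,
\[
y^\vartheta y'\ge(1-o(1))\big(r(t)^\sigma+t\big)^\vartheta ,
\]
uniformly in $t$. If $y(t')>t'+2$ for some $t'\le t$, then $y(t)>t+2$, since $y'\ge1$. Otherwise we may integrate the last inequality over $(0,t)$. As $\sigma\to0$, in both cases
\[
y(t)\ge ct^{2/3}\quad(0<t\le1),\qquad\liminf y(t)^2\ge t^2+2t\quad(t>0\text{ fixed}).
\]

Now $\PP(h\le\xi)\le((\xi+t)/y(t))^{n+1}$. The choice $t=\xi$ gives $\PP(h\le\xi)\le(C_1\xi)^{n/3}$, which implies the moment bound. For fixed $\xi\in(0,1)$, take $t=\xi/(1-\xi)$. Then $(\xi+t)^2/(t^2+2t)=2\xi-\xi^2<1$, which proves the second claim.
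\end{proof}

Next we prove the $C^0$ estimate.

\begin{lem}\label{C0}
We have $H=o(\sqrt n)$, $\E|h-1|\to0$ and $\E|\mu-1|\to0$. Uniformly on $\sn$,
\begin{equation}\label{mu}
(1-o(1))h^{(s-1)/n}\le\mu\le(1+o(1))h^{-1/n}.
\end{equation}
\end{lem}
\begin{proof}
We first show that $H\le n^3$, and for this we may assume $H\ge1$. Let $Z=\E\rho^s$. By \eqref{mass} and Jensen's inequality, $Z\ge1/2$.

Take $A(h)=h^{1/2}$ and $k=s-2\ge0$ in \eqref{id1}. This gives $\E[h^{-1/2}\rho^{s-2}w^2]\le2n\E[h^{3/2}\rho^{s-2}]$. Since $\rho^2=h^2+w^2$ and $h\le\rho$, we obtain
\begin{equation}\label{up}
\E[\rho^sh^{-1/2}]\le(2n+1)\E\rho^{s-1/2}\le(2n+1)Z^{1-\frac1{2s}}.
\end{equation}
On the other hand, \eqref{iso} gives $\E[\rho^s/h]\ge\frac12Z^{n/(n+1)}\ge\frac12ZH^{-\sigma}$. For $\xi=H^{-8\sigma}/(2C_1)$, Lemma \ref{tail} gives
\[
\E[\rho^s/h;\,h<\xi]\le4H^s\xi^{-1}(C_1\xi)^{n/4}=8C_12^{-n/4}H^{8\sigma-s}=o(ZH^{-\sigma}).
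\]
Therefore $\E[\rho^sh^{-1/2}]\ge\frac14\xi^{1/2}ZH^{-\sigma}$. Comparing with \eqref{up}, we find $Z^{1/s}\le Cn^2H^{10\sigma}$. But $Z^{1/s}\ge\E h\ge cH/\sqrt n$ by \eqref{HM}. So $H\le n^3$. Since $\sigma\log n\to0$, \eqref{mu} follows.

Now take $k=s$ in \eqref{id2}, and use $\tr b^{-1}\ge n/\mu$. We get $\E[f/h]\ge\E[f/\mu]$. By \eqref{mu} and Lemma \ref{tail}, $\liminf\E h^{-1}\ge1$. The same lemma shows that $\E(h^{-1}-1)_+\to0$. Hence $h\to1$ in probability.

As $h\ge H\langle x,e\rangle$ for some $e$, we have $\PP(\langle x,e\rangle>2/H)\to0$. This forces $H=o(\sqrt n)$. By \eqref{poin}, the variance of $h$ tends to $0$, so $\E|h-1|\to0$. Finally $\mu\to1$ in probability and $\E\mu^2\le C$, by \eqref{mu} and Lemma \ref{tail}.
\end{proof}

In particular, \eqref{contra} now says that $n\delta=o(\W)$. The next lemma contains the main integral inequality.

\begin{lem}\label{star}
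For each fixed $\eta>0$,
\begin{equation}\label{rel}
\E[(h+h^{-2})w^2;\,|h-1|>\eta]=o(\W).
\end{equation}
With $\gamma=(n-1)/n$, we have
\begin{equation}\label{main}
\E[h^{-\gamma}\D]+s\gamma\,\E\Big[f^\gamma\mu h^{-\gamma}\frac{w^2}{\rho^2}\Big]\le(1+o(1))\W .
\end{equation}
Moreover, $\E\D\le C\W$.
\end{lem}
\begin{proof}
Since $\E h\to1$, \eqref{poin} gives
\begin{equation}\label{cheb}
\E[1+h;\,|h-1|>\eta]\le C_\eta\W/n .
\end{equation}
As $w^2\le H^2=o(n)$, this proves \eqref{rel} on the set $\{h\ge\xi_0\}$, for any fixed $\xi_0\in(0,1/2)$.

Suppose that $\min h<1/2$. Then $|h-1|\ge1/4$ on a cap of radius $1/16$. Indeed, use the Lipschitz bound if $H\le4$, and $h\ge H\langle x,e\rangle$ if $H>4$. So $\W\ge e^{-Cn}$ by \eqref{cheb}. For a sufficiently small fixed $\xi_0$, Lemma \ref{tail} then gives
\[
\E[h^{-2}w^2;\,h<\xi_0]\le4n\xi_0^{-2}(C_1\xi_0)^{n/4}=o(\W).
\]
This completes the proof of \eqref{rel}.

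Use \eqref{id1} with $A=h^{-\gamma}$, $k=0$, and \eqref{id2} with $k=s\gamma$. Since $\rho^{-s\gamma}\det b=f^\gamma\mu h^{-\gamma}$, they become
\begin{align*}
\E[h^{-\gamma}(\tr b-nh)]&=\gamma\,\E[h^{-\gamma-1}w^2],\\
\E[f^\gamma\mu h^{-\gamma}(n-h\tr b^{-1})]&=s\gamma\,\E[f^\gamma\mu h^{-\gamma}w^2/\rho^2].
\end{align*}
Subtract the second from the first. Since $\mu\tr b^{-1}\ge n$, the resulting left side is at least
\[
\E\big[h^{-\gamma}\big(\D+n(1-f^\gamma)(\mu-h)\big)\big]\ge\E[h^{-\gamma}\D]-Cn\delta .
\]
Also $\E[h^{-\gamma-1}w^2]=(1+o(1))\W$ by \eqref{rel}. This proves \eqref{main}.

In particular, $\E[\D;\,h\le2]\le C\W$. Finally, use \eqref{id1} with $k=0$ and a nondecreasing $A$ that equals $0$ on $(0,3/2]$ and $1$ on $[2,\infty)$. With \eqref{cheb}, it gives
\[
\E[\D;\,h>2]\le\E[A(h)\tr b]\le n\E[A(h)h]\le C\W .\qedhere
\]
\end{proof}

We now show that, for most normals, the boundary point is near one point far from the origin. Let $w_0$ and $\rho_0$ be medians of $w$ and $\rho$.

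\begin{lem}\label{conc}
We have
\begin{gather}
\rho_0^2=(1+o(1))(1+w_0^2)\ge(1-o(1))s,\label{rho0}\\
\E\D\le C\rho_0^2,\qquad\E|\rho-\rho_0|\le C\rho_0^2/\sqrt n .\label{c1}
\end{gather}
Moreover, there is $e\in\sn$ such that
\begin{equation}\label{c2}
\E|\langle Dh,e\rangle+w_0|=o(w_0).
\end{equation}
\end{lem}
\begin{proof}
Fix $\eta\in(0,1/100)$. Let $w_1=\max\{w_0,\eta\}$ and $g=(w-w_1)_+$, so that $0$ is a median of $g$. By \eqref{HS}, $|\nabla g|\le C(\mu+h+\D)1_{\{w>\eta\}}$. So \eqref{poin}, \eqref{mu} and Lemma \ref{star} give
\[
\E g\le\frac C{\sqrt n}\big(\eta^{-2}\E[(\mu+h)w^2]+\E\D\big)\le\frac{C_\eta\W}{\sqrt n}.
\]
Hence
\[
\E[w^2;\,w>(1+\eta)w_1]\le C_\eta H\,\E g=o(\W).
\]
Together with \eqref{rel}, this shows that all but $o(\W)$ of $\E w^2$ comes from the set
\[
\{|h-1|\le\eta,\ w\le(1+\eta)w_1\}.
\]
On this set, $\mu=1+o(1)$ and $\rho^2\le(1+\eta)^2(1+w_1^2)$. Thus \eqref{main} yields
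\[
(1+\eta)^3(1+w_1^2)\ge(1-o(1))s .
\]
Since $s>2$, we must have $w_1=w_0$. Letting $\eta\to0$, we get $1+w_0^2\ge(1-o(1))s$. In particular $w_0\ge1$. The concentration just proved also gives $\W\le2w_0^2$.

It follows that $\E\D\le Cw_0^2$. By \eqref{poin} and \eqref{HS},
\[
\E|w-w_0|+\E|\rho-\rho_0|\le Cw_0^2/\sqrt n=o(w_0),
\]
where we used $w_0\le H=o(\sqrt n)$. Since $h\to1$ in probability, \eqref{rho0} and \eqref{c1} follow.

Let $Y=Dh-x$. Then $dY=b-I$, and $\|b-I\|_{HS}\le\sqrt n|\mu-1|+C(\mu+\D)$. By \eqref{vect}, $\E|Y-\E Y|=o(w_0)$. As $\big||Y|-w\big|\le|h-1|$, we have $|\E Y|=(1+o(1))w_0$. Take $e=-\E Y/|\E Y|$. Since $\E|\langle x,e\rangle|\to0$, we obtain \eqref{c2}.
\end{proof}

The remaining step uses $h(e)>0$ to bound $w_0$ from above.

\begin{proof}[Proof of Proposition \ref{grad}]
\emph{Step I: averaging about $e$.} Let $\theta$ be the distance from $e$, and let a bar denote the average over a parallel $\{\theta=\text{const}\}$. Define $\theta_0$ by $\cos\theta_0=n^{-1/2}$. Set
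\[
r=\bar h\sin\theta+\bar h'\cos\theta,\qquad\zeta=\overline{\langle Dh,e\rangle}=\bar h\cos\theta-\bar h'\sin\theta .
\]
Then, for $0<\theta<\pi/2$,
\[
(r\sin^{n-1}\theta)'=\overline{\tr b}\,\sin^{n-1}\theta\cos\theta,\qquad\zeta'=-(\bar h''+\bar h)\sin\theta=-r'\tan\theta\le0 .
\]
The cap $\{\theta\le\theta_0\}$ has measure bounded below. So \eqref{c2} and the monotonicity of $\zeta$ give $\zeta(\theta_0)\le-(1-o(1))w_0$. Since $\zeta(0)=h(e)>0$, integration by parts gives
\begin{equation}\label{berg}
(1-o(1))w_0\le\zeta(0)-\zeta(\theta_0)=\LL[\tr b].
\end{equation}
Here the linear functional $\LL$ is defined by
\[
\LL[T]=r_T(\theta_0)\tan\theta_0-\int_0^{\theta_0}r_T\sec^2\theta\,d\theta,\qquad
r_T(\theta)=\sin^{1-n}\theta\int_0^\theta\bar T\sin^{n-1}\cos .
\]

We need three properties of $\LL$. First, $\LL[n]=1-\cos\theta_0\le1$.

Second, let $T\ge0$ and $\Gamma=r_T\sin^{n-1}\theta$. Then $r_T\ge\Gamma\sin^{1-n}\theta_0$ on $(0,\theta_0)$. Integrating by parts,
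\begin{equation}\label{Lpos}
\LL[T]\le\sin^{1-n}\theta_0\int_0^{\theta_0}\Gamma'\tan\theta\,d\theta\le\frac C{\sqrt n}\E T .
\end{equation}

Third, let $k_\theta$ be the probability density, relative to $\PP$, that is proportional to $\langle x,e\rangle$ on the cap of radius $\theta$ about $e$ and vanishes elsewhere. Then
\begin{equation}\label{ker}
k_\theta\le C\sqrt n\,\langle x,e\rangle_+\sin^{-n}\theta .
\end{equation}
Since $r_{ng}=\sin\theta\,\E[k_\theta g]$, for $g\ge0$ we have
\begin{equation}\label{Lneg}
-\LL[ng]\le\mathcal M[g]:=\int_0^{\theta_0}\E[k_\theta g]\,d(\sec\theta).
\end{equation}
The measure $d(\sec\theta)$ has total mass less than $\sqrt n$ on $(0,\theta_0)$.

\emph{Step II: estimating $\LL[\tr b]$.} Let $\mu_0=\rho_0^\sigma=1+o(1)$ and $t=\sqrt n/\rho_0$. Note that $t\to\infty$, because $\rho_0\le H$. Write
\[
\tr b=n\mu_0+\big[\D+n(\mu-\mu_0)_+\big]-n(\mu_0-\mu)_+ .
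\]
By the weighted arithmetic-geometric mean inequality,
\[
\frac\mu{\mu_0}=\Big(\frac\rho{\rho_0}\Big)^\sigma\Big(\frac fh\Big)^{1/n}\le1+\sigma\Big(\frac\rho{\rho_0}-1\Big)_++\frac f{nh}.
\]
So \eqref{Lpos}, \eqref{c1} and Lemma \ref{tail} give
\begin{equation}\label{pos}
\LL[\D+n(\mu-\mu_0)_+]\le C\Big(\frac{\rho_0^2}{\sqrt n}+\sigma\rho_0+\frac1{\sqrt n}\Big)=o(\rho_0).
\end{equation}

For the negative part, let $\psi=\min\{1,(\rho_0-\rho)_+/(\rho_0-1)\}$. By \eqref{rho0} and \eqref{c1}, $\E\psi\le C/t$. The convexity of $-\log$ on $[1,\rho_0]$ and the bound $h/f\le n$ give
\[
\frac{(\mu_0-\mu)_+}{\mu_0}\le\log_+\frac{\mu_0}\mu\le\sigma\psi\log\rho_0+\sigma\log_+\frac1\rho+\frac{\log n}n .
\]
The last term contributes $o(1)$ to $\mathcal M$. For the middle term, Jensen's inequality, \eqref{ker} and \eqref{mass} give
\[
\E[k_\theta\log_+(1/\rho)]\le\frac1q\log\E[k_\theta(1+\rho^{-q})]\le\frac1q\log\big(C\sqrt n\sin^{-n}\theta\big).
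\]
Since $\int_0^{\pi/2}\log(1/\sin\theta)\,d(\sec\theta)<\infty$, we get $\mathcal M[\log_+(1/\rho)]\le C$. So the middle term also contributes $o(1)$.

For the first term, fix a small $\eta>0$. All moments of $\sqrt n\langle x,e\rangle$ are bounded independently of $n$. By \eqref{ker} and H\"older's inequality,
\[
\E[k_\theta\psi]\le\min\{1,\ C_\eta t^{-1+\eta}\sin^{-n}\theta\}.
\]
Put $y_1=\sqrt{2(1-3\eta)\log t}$. Where $\cos\theta\le y_1/\sqrt n$, we have $\sin^{-n}\theta\le t^{1-2\eta}$. Hence
\[
\mathcal M[\psi]\le\sqrt n/y_1+C_\eta t^{-\eta}\sqrt n .
\]
As $\eta$ is arbitrary, $\mathcal M[\psi]\le(1+o(1))\sqrt n/\sqrt{2\log t}$. Inserting these estimates and \eqref{pos} into \eqref{berg}, we arrive at
\begin{equation}\label{final}
w_0\le1+o(\rho_0)+(1+o(1))\frac{\sigma\sqrt n\log\rho_0}{\sqrt{2\log t}} .
\end{equation}

\emph{Step III: the contradiction.} After passing to a subsequence, either $\rho_0$ is bounded or $\rho_0\to\infty$.

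If $\rho_0$ is bounded, then so is $s$, by \eqref{rho0}. Thus $\sigma\sqrt n\to0$, and \eqref{final} gives $w_0\le1+o(1)$. But \eqref{rho0} and \eqref{sig} give $w_0^2\ge1+\varepsilon-o(1)$.

If $\rho_0\to\infty$, then $w_0=(1+o(1))\rho_0$, and \eqref{rho0} gives $t\le(1+o(1))\sigma^{-1/2}$. Divide \eqref{final} by $\rho_0$. Use $\log\rho_0\le\frac12\log n$, and the fact that $t/\sqrt{\log t}$ is increasing for large $t$. With \eqref{sig}, we obtain
\[
1-o(1)\le\frac{\sigma t\log n}{2\sqrt{2\log t}}\le(1+o(1))\frac{\sqrt\sigma\log n}{2\sqrt{\log(1/\sigma)}}\le\sqrt{\frac{8-\varepsilon}8}+o(1).
\]
Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Dilating $K$ by $\lambda$ multiplies $f$ by $\lambda^q$ and does not change $\bar K$. So we may assume $\max f\cdot\min f=1$. Then $\delta=\frac12\log(\max f/\min f)$. By \eqref{poin},
\[
\delta_2(\bar K,B_1)^2\le\frac{\W}{n(\E h)^2}.
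\]
If $\delta\le\delta_0$, the right side is at most $C_0\delta$ by Proposition \ref{grad}. If $\delta>\delta_0$, it is at most $C\le C\delta/\delta_0$, by $\W\le H^2$ and \eqref{HM}.
\end{proof}

\section{Existence and uniqueness of solutions to the dual Minkowski problem}\label{S5}

Now $n$ and $q$ are fixed as in Theorem \ref{stab}.

\begin{lem}\label{C2}
If $h_j$ are solutions of \eqref{MA} with densities $f_j\to1$ in $C^\alpha$, then $h_j\to1$ in $C^2$.
\end{lem}
\begin{proof}
By \eqref{HM}, the functions $h_j/\E h_j$ are uniformly Lipschitz. By Theorem \ref{stab}, they tend to $1$ in $L^2$, and hence uniformly. Since $\min h_j\le\rho_j\le\max h_j$, \eqref{mass} shows that $h_j\to1$ uniformly.

Restrict the homogeneous extension of $h_j$ to a tangent hyperplane of $\sn$. On a fixed ball, the resulting convex functions converge uniformly to $\sqrt{1+|z|^2}$, so they are strictly convex with a uniform modulus. Their Hessian determinants lie between positive constants. Caffarelli's interior estimate \cite{C91} gives a uniform $C^{1,\alpha'}$ bound for some $\alpha'\in(0,\alpha]$. Then $\det b_j=f_j\rho_j^{n+1-q}/h_j$ is bounded in $C^{\alpha'}$, and \cite{C90} gives a uniform $C^{2,\alpha'}$ bound. The Arzel\`a-Ascoli theorem completes the proof.
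\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
The linearization of \eqref{MA} at $h\equiv1$ is $\Delta+q$. Since $0<q<n$, it is an isomorphism from $C^{2,\alpha}$ to $C^\alpha$, and from $W^{2,2}$ to $L^2$. The inverse function theorem gives a $C^{2,\alpha}$ function near $1$ satisfying \eqref{MA} when $\|f-1\|_{C^\alpha}$ is small. It is smooth by Schauder theory, so it is a solution.

Suppose that there are $f_j\to1$ in $C^\alpha$, each with two distinct solutions $h_j$ and $\tilde h_j$. By Lemma \ref{C2}, both sequences tend to $1$ in $C^2$. So $u_j=h_j-\tilde h_j$ satisfies a homogeneous linear equation whose coefficients converge uniformly to those of $\Delta+q$. Therefore
\[
\|u_j\|_{W^{2,2}}\le C\|(\Delta+q)u_j\|_{L^2}\le o(1)\|u_j\|_{W^{2,2}} .
\]
This forces $u_j=0$ for large $j$, a contradiction.
\end{proof}

\end{document}
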